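\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{assumption}[theo]{Assumptions}
\numberwithin{equation}{section}

\newcommand{\dx}{\,{\rm d}x}
\newcommand{\ds}{\,{\rm d}s}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Tm}{T_{\max}}

\begin{document}

\title[Convergence in a model of E.~coli colonies]
{A short proof of convergence in a PDE model\\ of chemotactic {\it E.~coli} colonies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Celi\'nski, Hilhorst, Karch, Mimura and Roux proved that solutions of a
chemotaxis model of {\it Escherichia coli} colonies are global and converge
exponentially to steady states, for all data in dimension one and for small
data in dimensions two and three. We derive both results from a single
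inequality, obtained from the Duhamel formula on a short time interval. The
argument works in every dimension and needs less smallness. A separate example
shows that, in dimension three, the smallness threshold has to depend on the
concentration of the initial nutrient.
\end{abstract}

\maketitle

\section{Introduction}

Colonies of {\it E.~coli} growing in semi-solid agar can arrange themselves in
regular arrays of spots, as observed by Budrene and Berg \cite{BB}. To explain
such patterns, Aotani, Mimura and Mollee \cite{AMM} coupled the Keller--Segel
equations \cite{KS} for active bacteria $u$ and a chemoattractant $c$ with
equations for a nutrient $n$ and for inactive, immobile bacteria $w$. In their
model, the pattern is the profile of $w$ which remains after the active
bacteria have disappeared.

Global bounded solutions in one dimension were constructed by Htoo, Mimura and
Takagi \cite{HMT}. Exponential convergence for general nonlinearities is the
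main result of Celi\'nski, Hilhorst, Karch, Mimura and Roux \cite{CHKMR}, who
give two proofs for two ranges of dimensions. For $d=1$, they combine an $L^2$
energy estimate and Sobolev interpolation with a comparison of $u$ to a
solution of an auxiliary heat equation. For $d=2,3$, they bound one Lebesgue
norm of $u$ by means of a quadratic inequality and then raise the exponent, in
a different way in each dimension. Related small data results for the
Keller--Segel system itself are in \cite{W10,Cao}.

The purpose of this note is to replace these arguments by one inequality. If
$\tau$ is small compared with the sizes of $\nabla c$ and $n$, then
\[
\|u(t)\|_r\le C(\tau)\|u(t-\tau)\|_1+\frac12\sup_{t-\tau\le s\le t}\|u(s)\|_r .
\]
Thus the mass of $u$ controls its higher norms. With a finite $r$, this closes
an estimate of $\nabla c$. With $r=\infty$, it gives boundedness, decay and the
exponential rate. No energy estimate, interpolation, iteration of exponents or
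auxiliary problem is needed, and the dimension enters the conclusion only
through the factor $\tau^{1-d/2}$ in condition \eqref{Q}.

Several ingredients are borrowed. Restarting the Duhamel formula and absorbing a
supremum is a familiar device in chemotaxis, see {\it e.g.}
\cite[Lemma 3.2]{BBTW}, and continuity arguments for small data appear in
\cite{W10,Cao}. The mass balance in Lemma \ref{lem:mass}, the way in which
$g(0)=0$ yields exponential decay of the mass, and the identification of the
limits of $n$ and $w$ come from \cite{CHKMR}; we prove them again. What is
specific to the present proof is that the length $\tau$ is kept as a free
parameter and that the same inequality serves at every stage.

\subsection*{Notation}
We write $\|\cdot\|_r$ for the norm of $L^r(\Omega)$, $\bar f$ for the mean of
$f$ over $\Omega$, and $e^{t\Delta}$ for the Neumann heat semigroup. Its standard
estimates are listed in Appendix \ref{app}. Constants $C$ may change from line
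to line and never depend on $x$ or $t$.

\section{Results and comments}

Let $\Omega\subset\R^d$ be a bounded domain with smooth boundary. We study the
problem
\begin{equation}\label{P}
\begin{aligned}
&u_t=\Delta u-\nabla\cdot(u\nabla\chi(c))+g(u)nu-b(n)u,\\
&c_t=d_c\Delta c+\alpha u-\beta c,\\
&n_t=d_n\Delta n-\gamma g(u)nu,\\
&w_t=b(n)u,\\
&\partial_\nu u=\partial_\nu c=\partial_\nu n=0\ \text{ on }\partial\Omega,
\qquad (u,c,n,w)|_{t=0}=(u_0,c_0,n_0,w_0),
\end{aligned}
\end{equation}
under the hypotheses of \cite{CHKMR}.

\begin{assumption}\label{ass}
The constants $d_c,d_n,\alpha,\beta,\gamma$ are positive. The function
$g\in C^1([0,\infty))$ is bounded and nondecreasing with $g(0)=0$, the function
$b\in C^1([0,\infty))$ is positive and nonincreasing, and
$\chi\in C^2([0,\infty))$ has bounded first and second derivatives. The data are
non-negative, $u_0,n_0,w_0\in C(\bar\Omega)$, and $c_0\in W^{1,q}(\Omega)$ for
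some $q\in(d,\infty)$.
\end{assumption}

The relevant mass is
\[
m=\|u_0\|_1+\gamma^{-1}\|n_0\|_1 .
\]

\begin{theo}\label{main}
Under Assumptions \ref{ass}, suppose that one of the following holds:
\begin{itemize}
\item[(i)] $d=1$;
\item[(ii)] $d=2$ and $m<\varepsilon$;
\item[(iii)] $d\ge3$, $p\in(\frac d2,\infty)$,
$\|u_0\|_p+\|n_0\|_p+\|\nabla c_0\|_{2p}\le R$ for some $R>0$, and
$m<\varepsilon(p,R)$.
\end{itemize}
Here the positive numbers $\varepsilon$ and $\varepsilon(p,R)$ depend otherwise
only on $\Omega$ and on the coefficients of the system. Then the solution of
\eqref{P} is global and non-negative, and there are a constant $n_\infty\ge0$, a
non-negative function $w_\infty\in C(\bar\Omega)$ and $C,\mu>0$ such that, for
all $t\ge0$,
\begin{equation}\label{conv}
\|u(t)\|_\infty+\|c(t)\|_\infty+\|n(t)-n_\infty\|_\infty
+\|w(t)-w_\infty\|_\infty\le Ce^{-\mu t}.
\end{equation}
\end{theo}

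Case (i) is \cite[Theorem 2.2]{CHKMR}. The other convergence result,
\cite[Theorem 2.3]{CHKMR}, concerns $d\in\{2,3\}$ and
$p_0\in(\frac d2,\frac d{d-2})$, and assumes that
\begin{equation}\label{old}
\max\big(\|u_0\|_{p_0},\|n_0\|_1,\|\nabla c_0\|_{2p_0}\big)<\varepsilon_0 .
\end{equation}
By the H\"older inequality, \eqref{old} gives $m\le C\varepsilon_0$. Hence that
theorem follows from (ii) if $d=2$. If $d=3$, it follows from (iii) with
$p=p_0$, $\varepsilon_0\le1$ and $R=2+|\Omega|^{1/p_0}\|n_0\|_\infty$.

In the latter case, $\varepsilon_0$ depends on a bound for $n_0$. The same is
true of the threshold obtained in \cite{CHKMR}, although the notation
$\varepsilon(p_0)$ used there does not show it: the constant in
\cite[(5.2)]{CHKMR} involves $\|n_0\|_\infty$. Theorem \ref{main} removes this
dependence for $d=2$. For $d=3$, it gives a threshold independent of the data if
$\|n_0\|_1$ in \eqref{old} is replaced by $\|n_0\|_{p_0}$. The next theorem shows
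that, with \eqref{old} as it stands, no such threshold exists.

\begin{theo}\label{blow}
Let $\Omega$ be the unit ball of $\R^3$, $d_c=d_n=\alpha=\beta=\gamma=1$,
$\chi(s)=s$, $g(s)=s/(1+s)$ and $b(s)=1/(1+s)$. For every $p\in[1,\infty)$ and
$\varepsilon_0>0$, there are smooth non-negative data with $c_0=w_0=0$ and
$\|u_0\|_p+\|n_0\|_1<\varepsilon_0$ for which the solution of \eqref{P} blows up
in finite time.
\end{theo}

Theorem \ref{main} is proved in Sections \ref{sec:pre} and \ref{sec:main}.
Section \ref{sec:blow} contains the proof of Theorem \ref{blow} and is not needed
for Theorem \ref{main}. We do not discuss the parabolic-elliptic variant of
\eqref{P}, whose blowup is studied in \cite[Theorem 2.4]{CHKMR}.

\section{Preliminary results on local solutions and their mass}\label{sec:pre}

We work with the Duhamel formulas
\begin{align}
u(t)&=e^{t\Delta}u_0+\int_0^te^{(t-s)\Delta}
\big[-\nabla\cdot(u\chi'(c)\nabla c)+g(u)nu-b(n)u\big](s)\ds,\label{Du}\\
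c(t)&=e^{-\beta t}e^{d_ct\Delta}c_0
+\alpha\int_0^te^{-\beta s}e^{d_cs\Delta}u(t-s)\ds,\label{Dc}\\
n(t)&=e^{d_nt\Delta}n_0-\gamma\int_0^te^{d_n(t-s)\Delta}[g(u)nu](s)\ds.\label{Dn}
\end{align}
The function $w$ is then found by integration in time. The local theory is
routine, compare \cite[Lemma 3.1]{BBTW}, and we recall the argument.

\begin{prop}\label{local}
Under Assumptions \ref{ass}, problem \eqref{P} has a unique maximal solution with
$(u,c,n)\in C([0,\Tm);X)$, where
$X=C(\bar\Omega)\times W^{1,q}(\Omega)\times C(\bar\Omega)$. It is non-negative,
classical for $t>0$, and
\begin{equation}\label{nb}
0\le n(t)\le e^{d_nt\Delta}n_0\le\|n_0\|_\infty .
\end{equation}
If $\Tm<\infty$, then $\|u(t)\|_\infty$ is unbounded. In particular, the solution
and $\Tm$ do not depend on the choice of $q$.
\end{prop}

\begin{proof}
Extend $g,b,\chi$ to $\R$ with the same smoothness. Since
$W^{1,q}\subset C(\bar\Omega)$, the flux $u\chi'(c)\nabla c\in L^q$ and the
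reaction terms in $C(\bar\Omega)$ are Lipschitz functions on bounded subsets of
$X$. The operators $e^{t\Delta}\nabla\cdot:L^q\to C(\bar\Omega)$ and
$e^{t\Delta}:C(\bar\Omega)\to W^{1,q}$ have norms $O(t^{-1/2-d/(2q)})$ and
$O(t^{-1/2})$, which are integrable at $0$. Thus \eqref{Du}--\eqref{Dn} define a
contraction on a ball of $C([0,T];X)$, with $T$ depending only on a bound for the
data in $X$. This gives a unique maximal solution, unbounded in $X$ if
$\Tm<\infty$.

Each of $u$ and $n$ solves a linear problem $z_t=k\Delta z-\nabla\cdot(zV)+fz$
with $V\in C([0,T];L^q)$ and continuous $f$. If $V$ and $f$ are smooth and $V$
vanishes near $\partial\Omega$, then $z\ge0$ by the maximum principle. The general
case follows by approximation, because the contraction estimate makes $z$ depend
continuously on $(V,f)$. Now \eqref{Dc} and \eqref{Dn} give $c\ge0$ and
\eqref{nb}, and also $w\ge0$. By \eqref{Dc}, a bound for $\|u\|_\infty$ implies
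one for $\|c\|_{W^{1,q}}$, which proves the blowup criterion. Regularity for $t>0$
follows from linear parabolic theory \cite{LSU}. (As $\chi$ is only $C^2$, the
Schauder estimates are applied to $ue^{-\chi(c)}$, whose equation does not
contain $\chi''$.)
\end{proof}

We put $b_*=b(\|n_0\|_\infty)$, so that $b(n)\ge b_*>0$.

\begin{lemm}\label{lem:mass}
For $t<\Tm$, we have $\|u(t)\|_1+\gamma^{-1}\|n(t)\|_1\le m$. If $\Tm=\infty$,
then $\|u(t)\|_1\to0$ as $t\to\infty$.
\end{lemm}

\begin{proof}
Integration over $\Omega$ gives
\[
\frac{\rm d}{{\rm d}t}\big(\|u\|_1+\gamma^{-1}\|n\|_1\big)\le-b_*\|u\|_1,
\qquad \frac{\rm d}{{\rm d}t}\|n\|_1\le0,
\]
and the bound follows. If $\Tm=\infty$, both monotone quantities converge, hence
so does $\|u(t)\|_1$. Its limit is zero because
$\int_0^\infty\|u(s)\|_1\ds\le m/b_*$.
\end{proof}

\section{Problem in any space dimension}\label{sec:main}

Take $p=2$ if $d\le2$, and take $p$ from Theorem \ref{main}(iii) if $d\ge3$. In
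both cases $p>\frac32$ and
\[
\sigma=\frac12-\frac d{4p}\in\Big(0,\frac12\Big).
\]
In the next two statements, we assume that $c_0\in W^{1,2p}(\Omega)$, and all
constants depend only on $\Omega$, $p$ and the coefficients. They do not depend on
the data or on the parameter $\tau\in(0,1]$. We set
\[
K(T)=\tau^\sigma\sup_{0\le t\le T}\|\nabla c(t)\|_{2p}+\tau^{2\sigma}\|n_0\|_p ,
\]
which is a continuous function of $T\in[0,\Tm)$.

\begin{lemm}\label{key}
There is $\kappa>0$ such that, if $K(T)\le\kappa$ and $r\in\{p,\infty\}$, then
\begin{equation}\label{back}
\|u(t)\|_r\le C\tau^{-\frac d2(1-\frac1r)}\|u(t-\tau)\|_1
+\frac12\sup_{t-\tau\le s\le t}\|u(s)\|_r\qquad\text{for }\tau\le t\le T,
\end{equation}
and
\begin{equation}\label{bound}
\sup_{0\le t\le T}\|u(t)\|_r\le2\|u_0\|_r+Cm\,\tau^{-\frac d2(1-\frac1r)} .
\end{equation}
\end{lemm}

\begin{proof}
Let $h=\min(t,\tau)$ and $U=\sup_{[t-h,t]}\|u\|_r$. We start formula \eqref{Du} at
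time $t-h$. Since $u\ge0$, the term $-b(n)u$ can be dropped. The products
$u\nabla c$ and $un$ are estimated by the H\"older inequality in $L^\ell$, where
$\frac1\ell=\frac1r+\frac1{2p}<1$. By \eqref{nb} and \eqref{S2},
\[
\|n(t-h+s)\|_{2p}\le Cs^{\sigma-\frac12}\|n_0\|_p\qquad\text{for }0<s\le h.
\]
Hence \eqref{S2} and \eqref{S4} give
\begin{align*}
\|u(t)\|_r&\le\|e^{h\Delta}u(t-h)\|_r
+CU\sup_{[0,T]}\|\nabla c\|_{2p}\int_0^h(h-s)^{\sigma-1}\ds\\
&\qquad+CU\|n_0\|_p\int_0^h(h-s)^{\sigma-\frac12}s^{\sigma-\frac12}\ds\\
&\le\|e^{h\Delta}u(t-h)\|_r+C_0K(T)\,U .
\end{align*}
Choose $\kappa=1/(2C_0)$. For $t\ge\tau$, estimate \eqref{S2} now yields
\eqref{back}. For $t<\tau$, the first term is at most $\|u_0\|_r$. Taking the
supremum over $[0,T]$ and using $\|u\|_1\le m$, we get \eqref{bound}.
\end{proof}

\begin{prop}\label{crit}
There is $\eta>0$ such that, if
\begin{equation}\label{Q}
Q(\tau):=\tau^\sigma\|\nabla c_0\|_{2p}
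+\tau^{2\sigma}\big(\|u_0\|_p+\|n_0\|_p\big)
+m\big(\tau^\sigma+\tau^{1-\frac d2}\big)\le\eta
\end{equation}
for some $\tau\in(0,1]$, then $\Tm=\infty$, $u$ is bounded, and \eqref{back} holds
for all $t\ge\tau$.
\end{prop}

\begin{proof}
Suppose that $K(T)\le\kappa$. In \eqref{Dc}, we use the $L^p$-norm of $u$ for
$s<\tau$ and its mass for $s>\tau$. By \eqref{S3} and \eqref{S5}, for $t\le T$,
\begin{align*}
\|\nabla c(t)\|_{2p}\le C\|\nabla c_0\|_{2p}
&+C\sup_{[0,T]}\|u\|_p\int_0^\tau s^{\sigma-1}\ds\\
&+Cm\int_\tau^\infty\big(1+s^{-\sigma-\frac d2}\big)e^{-\beta s}\ds .
\end{align*}
The last integral is at most $C(1+\tau^{1-\sigma-d/2})$, because
$\sigma+\frac d2\ne1$. Multiply by $\tau^\sigma$ and insert \eqref{bound} with
$r=p$. Since $2\sigma-\frac d2(1-\frac1p)=1-\frac d2$, we obtain
\[
K(T)\le C_1Q(\tau),\qquad\text{where we may take }C_1\ge1 .
\]
Let $\eta=\kappa/(2C_1)$. Then $K(0)\le\kappa/2$, and $K(T)\le\kappa$ implies
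$K(T)\le\kappa/2$. By continuity, $K\le\kappa/2$ on $[0,\Tm)$. So Lemma \ref{key}
applies for every $T<\Tm$, and \eqref{bound} with $r=\infty$ excludes blowup.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
{\it Step 1: Choice of $\tau$.}
If $d\le2$, we move the initial time slightly forward. This ensures
$c_0\in W^{1,4}(\Omega)$ and does not increase $m$. As $\tau\to0$, we have
$Q(\tau)\to0$ for $d=1$ and $Q(\tau)\to m$ for $d=2$. Thus \eqref{Q} holds for small
$\tau$ in case (i), and in case (ii) with $\varepsilon=\eta$. In case (iii), fix
$\tau\in(0,1]$ with $\tau^\sigma R\le\eta/2$ and put
$\varepsilon(p,R)=\eta\tau^{d/2-1}/4$; then \eqref{Q} holds again. In all cases,
Proposition \ref{crit} applies. From now on, constants may depend on the
solution.

{\it Step 2: Decay of $u$.}
The bounded function $Y(t)=\|u(t)\|_\infty$ satisfies
\begin{equation}\label{Y}
Y(t)\le C\|u(t-\tau)\|_1+\frac12\sup_{[t-\tau,t]}Y\qquad\text{for }t\ge\tau .
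\end{equation}
By Lemma \ref{lem:mass}, $\limsup_{t\to\infty}Y\le\frac12\limsup_{t\to\infty}Y$, so
$Y(t)\to0$. Fix $\mu>0$ with $\mu<\min(b_*,\beta,d_n\lambda_1)$ and
$e^{\mu\tau}<2$, where $\lambda_1$ is as in \eqref{S1}. Since $g(0)=0$, for large
$t$ we have
\[
\frac{\rm d}{{\rm d}t}\|u\|_1\le\big(g(Y)\|n_0\|_\infty-b_*\big)\|u\|_1
\le-\mu\|u\|_1 ,
\]
so $\|u(t)\|_1\le Ce^{-\mu t}$. Multiplying \eqref{Y} by $e^{\mu t}$, we see that
$Z(T)=\sup_{t\le T}e^{\mu t}Y(t)$ satisfies $Z(T)\le C+\frac12e^{\mu\tau}Z(T)$.
Hence $Y(t)\le Ce^{-\mu t}$.

{\it Step 3: Convergence of $c$, $n$ and $w$.}
The source terms $\alpha u$, $\gamma g(u)nu$ and $b(n)u$ are now $O(e^{-\mu t})$ in
$L^\infty(\Omega)$. As $\mu<\beta$, formula \eqref{Dc} gives
$\|c(t)\|_\infty\le Ce^{-\mu t}$. As $\mu<d_n\lambda_1$, formula \eqref{Dn} and
estimate \eqref{S1} give $\|n(t)-\bar n(t)\|_\infty\le Ce^{-\mu t}$. Finally, the
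time derivatives of $\bar n$ and $w$ are $O(e^{-\mu t})$. So these non-negative
functions converge uniformly, at the same rate, to limits $n_\infty$ and
$w_\infty$. This proves \eqref{conv}.
\end{proof}

\section{Blow up caused by a concentrated nutrient}\label{sec:blow}

This section serves only to show that the dependence on $n_0$ discussed after
Theorem \ref{main} cannot be avoided. We use the Keller--Segel energy \cite{NSY} and
follow the strategy of Winkler \cite{W13}, who bounded $\int uc$ by a sublinear
power of the dissipation for radial functions. Here we must also control the
reaction terms and show that the nutrient produces a concentrated population.

\begin{proof}[Proof of Theorem \ref{blow}]
Fix a smooth radial $\varphi$ with $0\le\varphi\le1$, equal to $1$ on the ball $B_1$
and supported in $B_2$. For small $\delta>0$, put
\[
L=\ln\frac1\delta,\qquad N=\frac1{\delta^3L},\qquad \zeta(x)=\varphi(x/\delta),
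\qquad u_0=2\zeta,\qquad n_0=N\zeta .
\]
Then $\|u_0\|_p+\|n_0\|_1\to0$ as $\delta\to0$, and we may assume $m\le1$. Suppose
that $\Tm>1$. The solution is radial by uniqueness, and for $t>0$ it is smooth with
$u>0$. Below, $r=|x|$, $0<t\le1$, and constants do not depend on $\delta$. Define
\[
j=\nabla u-u\nabla c,\quad D=\int_\Omega\Big(\frac{|j|^2}u+c_t^2\Big)\dx,
\quad E=1+D^{1/2},\quad J(t)=\int_0^tD\ds .
\]

{\it Step 1: Estimates at a fixed time.}
From $\|u\|_1\le1$, \eqref{Dc}, \eqref{S2} and \eqref{S3}, we get
$\|c\|_2+\|\nabla c\|_1\le C$. Also $\|j\|_1+\|c_t\|_2\le2E$. The identities
\[
r^2c_r=\int_0^rs^2(c_t+c-u)\ds,\qquad
r^4u=\int_0^r\big(4s^3u+s^4(u_r-uc_r)+s^4uc_r\big)\ds
\]
give, in turn,
\begin{equation}\label{pt}
r^2|c_r|\le CE,\qquad r^4u\le CE,\qquad
\|r\nabla c\|_2^2\le CE\|\nabla c\|_1\le CE .
\end{equation}
For the vector field $\xi=(1-r)x$, which vanishes on $\partial\Omega$, we have
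\[
\int_\Omega\Delta c\;\xi\cdot\nabla c\dx
=2\pi\int_0^1\big((r^2c_r)^2\big)_r\Big(\frac1r-1\Big)\,{\rm d}r
=\frac12\|\nabla c\|_2^2 .
\]
Substituting $\Delta c=c_t+c-u$ and $u\nabla c=\nabla u-j$, we obtain
\[
\frac12\|\nabla c\|_2^2
=\int_\Omega\big((c_t+c)\,\xi\cdot\nabla c+\xi\cdot j+u\,\nabla\cdot\xi\big)\dx
\le CE^{3/2}.
\]
Consequently,
\begin{equation}\label{uc}
\int_\Omega uc\dx=\|\nabla c\|_2^2+\int_\Omega(c_t+c)c\dx\le CE^{3/2}.
\end{equation}

{\it Step 2: $J(1/2)\le CL$.}
Let $\rho=g(u)nu$ and
$F=\int_\Omega(u\ln u-u-uc+\frac12|\nabla c|^2+\frac12c^2)\dx$. Then $F$ is
continuous on $[0,1]$, $F(0)\le0$, and $F\ge-CE^{3/2}$ by \eqref{uc}. Moreover,
\begin{equation}\label{en}
F'+D=\int_\Omega(\rho-b(n)u)(\ln u-c)\dx\le\int_\Omega\rho\ln u\dx+CE^{3/2}.
\end{equation}
The equality shows that $J$ is finite. The function
$\psi=\ln\frac1r+\frac{r^2}2\ge0$ satisfies $\Delta\psi=3-r^{-2}$ and
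$\partial_\nu\psi=0$. Testing the equation for $n$ with $1$ and with $\psi$ gives
\[
\int_0^1\!\!\int_\Omega\rho\dx\ds\le1,\qquad
\int_0^1\!\!\int_\Omega\rho\psi\dx\ds\le\int_\Omega n_0\psi\dx+3\le C .
\]
By \eqref{pt}, $\ln u\le\ln(CE)+4\psi\le\ln N+CE/N+4\psi$. Since $\|\rho\|_1\le N$
and $\ln N\le3L$, integration of \eqref{en} yields
\[
J(t)\le CL+C\int_0^tE^{3/2}\ds+CE(t)^{3/2}.
\]
By the Young inequality, the integral term is at most $\frac12J(t)+C$. Thus
$J\le C_2(L+(J')^{3/4})$ on $(0,1]$. If $J(1/2)>2C_2L$, then
$J'\ge(J/(2C_2))^{4/3}$ on $[\frac12,1]$. As $J(1)$ is finite, this forces
$J(1/2)\le C$, which is absurd for large $L$. Hence $J(1/2)\le2C_2L$.

{\it Step 3: Growth of the population.}
Define $t_1$ by $e^{Nt_1}=N/L^2$, so that $Nt_1\le3L$ and $t_1\le3L^2\delta^3$. The
function $v=e^{-Nt}u$ satisfies
\begin{equation}\label{v}
v(t)=2e^{t\Delta}\zeta-\int_0^te^{(t-s)\Delta}\nabla\cdot(v\nabla c)\ds
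-\int_0^te^{(t-s)\Delta}(av)\ds,
\end{equation}
where $a=N-g(u)n+b(n)\ge0$. As long as $v\le3$ and $t\le t_1$, we have
$u\le3N/L^2$ and $\|\nabla c\|_\infty\le Ct_1^{1/2}N/L^2$. Then the first integral
in \eqref{v} is bounded in absolute value by $Ct_1N/L^2\le C/L$, so
$v\le2+C/L<3$. By continuity, these bounds hold on all of $[0,t_1]$.

Since $\int_0^{t_1}\|u\|_\infty\ds\le3L^{-2}$, formula \eqref{Dn} gives
$N-n(s)\le N(1-e^{s\Delta}\zeta+3L^{-2})$. Using $(1-g(u))u\le1$, we get
\[
(av)(s)\le Ne^{-Ns}+3N\big(1-e^{s\Delta}\zeta+3L^{-2}\big)+3 .
\]
So at $t=t_1$ the second integral in \eqref{v} is at most
\[
1+3Nt_1\big(1-e^{t_1\Delta}\zeta+3L^{-2}\big)+3t_1 .
\]
On $B_\delta$, we have $1-e^{t_1\Delta}\zeta\le t_1\|\Delta\zeta\|_\infty\le
CL^2\delta$, and therefore $v(t_1)\ge1-C/L\ge\frac12$ there. It follows that
$P(t)=\int_\Omega u\zeta^2\dx$ satisfies $P(t_1)\ge L^{-3}$.

{\it Step 4: Contradiction.}
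Let $t_2=\delta^{5/2}$, so that $2t_1\le t_2\le\frac12$. The equation for $u$ gives
\[
P'\ge-2\int_\Omega\zeta\,\nabla\zeta\cdot j\dx-P\ge-C\delta^{-1}(PD)^{1/2}-P .
\]
By Step 2 and $P\le1$, for $t\in[t_1,t_2]$ we obtain
\[
P(t)^{1/2}\ge L^{-3/2}-C\delta^{-1}(t_2L)^{1/2}-t_2\ge\tfrac12L^{-3/2}.
\]
On the other hand, $c_0=0$ and Step 2 give $\|c(t)\|_2\le C(t_2L)^{1/2}$ for
$t\le t_2$. Testing the equation for $c$ with $\zeta^2$, we conclude that
\begin{align*}
\frac{\delta^{5/2}}{8L^3}\le\int_0^{t_2}P\ds
&=\int_\Omega c(t_2)\zeta^2\dx
+\int_0^{t_2}\!\!\int_\Omega c\,\big(\zeta^2-\Delta(\zeta^2)\big)\dx\ds\\
&\le C\delta^{3/2}(1+t_2\delta^{-2})(t_2L)^{1/2}\le C\delta^{11/4}L^{1/2}.
\end{align*}
This is false for small $\delta$. Hence $\Tm\le1$.
\end{proof}

\appendix
\section{Estimates of the heat semigroup}\label{app}

The semigroup $e^{t\Delta}$ preserves positivity, constants and integrals. It is a
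contraction on every $L^r(\Omega)$, and it is strongly continuous on
$C(\bar\Omega)$ and on $W^{1,q}(\Omega)$ for $1<q<\infty$. The following linear
estimates are taken from \cite[Lemma 1.3]{W10} and \cite[Lemma 2.1]{Cao}.

\begin{lemm}
Let $\lambda_1$ be the first positive Neumann eigenvalue of $-\Delta$ in $\Omega$.
Let $1\le\ell\le r\le\infty$ and $\theta=\frac d2(\frac1\ell-\frac1r)$. For all
$t>0$,
\begin{align}
\|e^{t\Delta}f-\bar f\|_r&\le C(1+t^{-\theta})e^{-\lambda_1t}\|f\|_\ell,\label{S1}\\
\|e^{t\Delta}f\|_r&\le C(1+t^{-\theta})\|f\|_\ell,\label{S2}\\
\|\nabla e^{t\Delta}f\|_r&\le C(1+t^{-\frac12-\theta})\|f\|_\ell,\label{S3}\\
\|e^{t\Delta}\nabla\cdot V\|_r&\le C(1+t^{-\frac12-\theta})\|V\|_\ell
\qquad(\ell>1),\label{S4}\\
\|\nabla e^{t\Delta}f\|_q&\le C\|\nabla f\|_q\qquad(2\le q<\infty).\label{S5}
\end{align}
\end{lemm}

Here $e^{t\Delta}\nabla\cdot$ denotes the adjoint of $-\nabla e^{t\Delta}$. On an
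interval, \eqref{S5} holds for $1<q<2$ as well, because the derivative of
$e^{t\Delta}f$ is the Dirichlet heat flow of $f'$.

\end{document}
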